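\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\title{\textbf{The Existence of Intensity-Efficient Allocations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Intensity-efficiency refines Pareto efficiency in the assignment problem by using agents' ordinal rankings of preference improvements. Gerasimou showed that such an allocation always exists with three agents, may fail to exist with more, and asked for a characterization. We prove that the proportion of $n$-agent profiles without one is at most $n^{-1+o(1)}$, and give a polynomial-time algorithm that finds one at almost every profile. We also determine the exact complexity of deciding existence. The problem is $\Sigma_2^p$-complete, even when all intensities come from utility differences, and NP-complete when all agents have the same preferences. Hence no characterization of the conjectured form exists unless the polynomial hierarchy collapses.
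\end{abstract}

\begin{quotation}\footnotesize
\noindent\textit{``If your laptop cannot find it, neither can the market.''}

\hfill Kamal Jain, quoted in \citet{papa}
\end{quotation}

\section{Introduction}

A planner who adopts a refinement of Pareto efficiency needs to know whether any allocation will survive it. \citet{ger26} proposed a refinement for agents who can rank items, and also the improvements from one item to another. If two agents both prefer $a$ to $b$, it favours giving $a$ to the one who ranks the improvement from $b$ to $a$ higher. The Pareto-efficient allocations that survive such comparisons are called \textit{intensity-efficient}.

Gerasimou's Theorem 1 shows that they always exist with three agents, but not always with more. His Theorems 2 and 3 give a necessary and a sufficient condition on a special domain, in which the market splits into groups that do not compete with each other. Both involve \textit{homeo-monotonicity}: agents who are ordered by their intensities for consecutive items should be ordered alike for non-consecutive ones. He conjectures that existence in general is characterized by the absence of sets of agents and items that violate some version of this property. In his simulations non-existence is rare, but its frequency rises from $2\times10^{-6}$ with four agents to $1.84\times10^{-4}$ with five. We therefore ask: \textit{do intensity-efficient allocations typically exist in large markets, and can the profiles at which they exist be recognized?}

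An example shows why the second question is delicate. Agents 1, 2 and 3 have preferences $a_1\succ\dots\succ a_5$ and rank the ten improvements as in Table \ref{tab:ex}, which is taken from Example 3 of \citet{ger26}. Suppose first that two further agents, 4 and 5, have favourite items $a_4$ and $a_5$. Then agents 1, 2, 3 must share $a_1,a_2,a_3$. Columns 12 and 23 require that they receive these items in this order, and column 13 then requires that 1 and 3 swap. Homeo-monotonicity fails, and no allocation is intensity-efficient.

\begin{table}[htbp]
\centering
\caption{Column $pq$ ranks the improvement from $a_q$ to $a_p$ (10 is largest).}
\label{tab:ex}
\begin{tabular}{c|cccccccccc}
 &12&23&34&45&13&24&35&14&25&15\\\hline
Agent 1&4&3&2&1&6&7&5&9&8&10\\
Agent 2&3&2&4&1&7&6&5&9&8&10\\
Agent 3&2&1&4&3&8&6&5&9&7&10
\end{tabular}
\end{table}

Now let agents 4 and 5 be copies of agent 2 instead. Give $a_1,a_2,a_3$ to agents $2,4,5$, give $a_4$ to agent 3, and give $a_5$ to agent 1. Column 45 supports the last two assignments, and every other relevant comparison is a tie. This allocation is intensity-efficient, although agents 1, 2, 3 violate homeo-monotonicity exactly as before. Whether a set obstructs existence thus depends on the rest of the market.

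Theorem \ref{thm:generic} answers the first question. As $n$ grows, the proportion of all strict profiles that have an intensity-efficient allocation tends to one, so the trend in the simulations eventually reverses. No partition or monotonicity assumption is needed, and the allocation is found in polynomial time.

Theorem \ref{thm:sigma} answers the second. The definition of existence has two quantifiers: \textit{some} Pareto-efficient allocation is undominated by \textit{every} other. We show that deciding existence is $\Sigma_2^p$-complete, that is, as hard as any problem of this logical form. Under a standard complexity assumption, this excludes every characterization of the conjectured kind (Corollary \ref{cor:no}). Theorem \ref{thm:np} shows that the problem is still NP-complete on the domain of Gerasimou's necessary condition, and under common preferences.

\subsection*{Related Literature}

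The model is that of \citet{ger21,ger26}. We know of no existence results for it that go beyond those just described.

Deciding whether an envy-free and Pareto-efficient division of goods exists is also $\Sigma_2^p$-complete \citep{bl,dk,bt}. There agents receive bundles, and Pareto efficiency is itself hard to verify. In our setting it is easy to verify, and the second quantifier comes from the dominance relation. The closest antecedent of our reduction is \citet{ss}, who show that it is NP-complete to decide whether a given agent receives a given item under some priority order. We too use priority orders to encode truth assignments. \citet{cm} prove NP-completeness for a different notion of stability under exchanges, and \citet{amxy} use hardness as evidence against a compact characterization of ex post efficiency.

Theorem \ref{thm:generic} uses the fact that an intensity ranking is a staircase Young tableau. Random tableaux of this shape are central to the study of sorting networks \citep{stanley,ahrv,gr}, and \citet{gx} identify their limit at the corner that matters here. We need tail bounds at a growing distance from that corner. We derive them with the volume method of \citet{bary}, which \citet{marchal} applied to rectangular tableaux; see \citet{fn} for the interlacing pattern involved.

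\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $A$ of $n$ items. Put $K=\binom n2$. Agent $i$ has a strict preference order $\succ_i$ and a \textit{canonical intensity function} $s_i$. This function satisfies $s_i(a,b)=-s_i(b,a)$, maps the pairs with $a\succ_i b$ bijectively onto $\{1,\dots,K\}$, and obeys
\[
a\succ_i b\succ_i c\quad\Longrightarrow\quad s_i(a,c)>\max\{s_i(a,b),s_i(b,c)\}.
\]
A \textit{profile} is a list $(s_1,\dots,s_n)$, given to an algorithm as a table. It is a \textit{utility-difference profile} if each $s_i$ orders pairs as $u_i(a)-u_i(b)$ does, for some $u_i:A\to\mathbb R$.

For $p<q$, let $T_i(p,q)$ be the value of $s_i$ at $i$'s $p$th and $q$th best items. We call $T_i$ her \textit{pattern}. Patterns are exactly the bijections from the intervals $[p,q]$, $1\le p<q\le n$, to $\{1,\dots,K\}$ that increase under inclusion. Any pattern can be combined with any preference order.\footnote{Patterns are thus staircase tableaux, and by the hook-length formula there are $n!\,K!/\prod_{j=1}^{n-1}(2n-1-2j)^j$ intensity relations. This gives the counts $12$, $384$ and $92{,}160$ that \citet{ger26} obtains by computer.}

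An \textit{allocation} is a bijection $x:N\to A$. The swap between $i$ and $j$ at $x$ is \textit{improving}, \textit{neutral} or \textit{worsening} according as
\[
s_i(x_j,x_i)-s_j(x_j,x_i)
\]
is positive, zero or negative. This expression is symmetric in $i$ and $j$. We call $x$ \textit{stable} if it has no improving swap. An allocation $y$ \textit{flips} $\{i,j\}$ relative to $x$ if $(y_i,y_j)=(x_j,x_i)$.

\begin{dfn}[\citealp{ger26}]
Allocation $y$ \textnormal{intensity-dominates} $x$ if, among the pairs that it flips, none has a worsening swap at $x$ and at least one has an improving swap. A Pareto-efficient allocation is \textnormal{intensity-efficient} if no Pareto-efficient allocation intensity-dominates it.
\end{dfn}

This formal definition does not restrict what $y$ gives to agents outside the flipped pairs. Gerasimou's verbal explanation also supports a reading under which they must keep their items. We call the former reading \textit{broad} and the latter \textit{narrow}. Intensity-efficiency in the broad sense implies it in the narrow sense. \textit{All our results hold under both readings.}

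Under a \textit{priority order}, agents successively pick their best remaining item. We use two standard facts. An allocation is Pareto-efficient if and only if it results from some priority order \citep{as}. From any allocation, the top trading cycles algorithm finds in polynomial time a Pareto-efficient one in which nobody is worse off \citep{shsc}.

\begin{lem}\label{lem:basic}
Let $x$ be Pareto-efficient. If $x$ is stable, it is intensity-efficient. If two agents with the same preference order have an improving swap at $x$, it is not.
\end{lem}

\begin{proof}
Domination requires an improving swap, which proves the first claim. For the second, interchange the two agents in a priority order that yields $x$. This carries out their swap and changes nothing else.
\end{proof}

We also recall Gerasimou's domain. Consider $m$ agents and $m$ items. They form an \textit{envy-free set} if the items are the agents' distinct favourites. They form a \textit{monotonic set} if all these agents rank the items on top in the same order $a_1,\dots,a_m$, and the agents can be numbered so that $s_i(a_r,a_{r+1})$ decreases strictly in $r$ and weakly in $i$. The set is \textit{homeo-monotonic} if such a numbering also satisfies $s_i(a_i,a_j)\ge s_j(a_i,a_j)$ for $i<j$.

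\section{Existence in Large Markets}

\begin{thm}\label{thm:generic}
All but a proportion $O((\log n)^{84}/n)$ of the profiles with $n$ agents have an intensity-efficient allocation. A polynomial-time algorithm finds one, which is moreover stable, at all but such a proportion of profiles.
\end{thm}

We have not optimized the power of the logarithm. Throughout this section $n$ is large, and
\[
L=\lceil(\log n)^2\rceil,\qquad k=\lceil(\log n)^7\rceil,\qquad M=2k+1-L.
\]
The idea is to give everyone one of her top $L$ items. A swap then brings an envious agent a small gain, and usually sends her partner outside his top $M$. The next lemma, proved in the Appendix, shows that such a loss outranks such a gain.

\begin{lem}\label{lem:sep}
There is a number $\tau=\tau(n)$ such that a uniformly random pattern satisfies $T(1,L)\le\tau<T(L,M)$ with probability $1-O(n^{-2})$.
\end{lem}

The first step of the following algorithm deals with the remaining swaps.

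\medskip
\noindent\textit{Step 1:} Mark agent $i$ if there are an agent $j$ and items $a,c$, both among the top $M$ of $i$ and of $j$, such that $s_i(a,c)>s_j(a,c)>0$.

\smallskip
\noindent\textit{Step 2:} By bipartite matching, find an allocation that gives each marked agent her favourite item and every other agent one of her top $L$. If there is none, report failure.

\smallskip
\noindent\textit{Step 3:} Apply top trading cycles to this allocation.

\begin{prp}\label{prp:alg}
Fix any patterns with $T_i(1,L)\le T_j(L,M)$ for all $i,j$, and draw the preference orders independently and uniformly. With probability $1-O(M^{12}/n)$, the algorithm returns a Pareto-efficient and stable allocation.
\end{prp}

\begin{proof}
Suppose first that Step 2 succeeds. The output $x$ is Pareto-efficient and still meets the requirements of Step 2. In an improving swap some agent $i$ gains, so $a=x_j\succ_i x_i=c$. Pareto efficiency gives $a\succ_j c$, and hence $s_i(a,c)>s_j(a,c)>0$. Both items are among $i$'s top $L$, and $a$ is among $j$'s top $L$. If $c$ were outside $j$'s top $M$, we would have
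\[
s_j(a,c)>T_j(L,M)\ge T_i(1,L)\ge s_i(a,c).
\]
So $c$ is among $j$'s top $M$, and $i$ is marked. But then $c$ is her favourite, a contradiction. Thus $x$ is stable.

For Step 2 we adapt the classical argument of \citet{er}. Let $G$ and $G_0$ be the bipartite graphs that join each agent to her top $M$ and top $L$ items, respectively. Any $d$ given edges all lie in $G$ with probability at most $(M/n)^d$, and in $G_0$ with probability at most $(L/n)^d$. Consider four events.
\begin{enumerate}
\item[(a)] $G$ has no subgraph with $v\le11$ vertices and $v+1$ edges. This fails with probability at most $\sum_{v\le11}O(n^v)(M/n)^{v+1}=O(M^{12}/n)$.
\item[(b)] Every item has at least $L/2$ neighbours in $G_0$. By Chernoff's bound, this fails with probability at most $ne^{-L/8}$.
\item[(c)] For $1\le r\le n/100$, any $r$ agents and $r$ items span fewer than $rL/4$ edges of $G_0$. This fails with probability at most
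$\sum_r n^{2r}(4er/n)^{rL/4}\le\sum_r(n^29^{-L/4})^r$.
\item[(d)] Any set of more than $n/100$ agents is joined in $G_0$ to any set of more than $n/100$ items. This fails with probability at most $4^n(0.99)^{Ln/100}$.
\end{enumerate}
The last three bounds are $o(1/n)$. Assume that all four events occur.

By (a), distinct 4-cycles of $G$ are at distance at least 5. Each mark arises from a 4-cycle through the marked agent, and each 4-cycle marks at most one agent. So marked agents are at distance at least 5 from each other, and their favourites are at distance at least 3. In particular, these favourites are distinct. Delete the marked agents and their favourites from $G_0$. Every remaining vertex loses at most one neighbour. The remaining graph has $n'$ vertices on each side, say, and minimum degree at least $L/2-1\ge L/4$.

If this graph has no perfect matching, Hall's theorem gives a set of agents and a set of items, of total size $n'+1$, with no edge between them. Let $r\ge1$ be the size of the smaller set. By (d), $r\le n/100$. This set sends at least $rL/4$ edges to at most $r-1$ vertices, contradicting (c). So Step 2 succeeds.
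\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
In a uniformly random profile, the $n$ patterns and $n$ preference orders are independent and uniform. By Lemma \ref{lem:sep}, the patterns satisfy the hypothesis of Proposition \ref{prp:alg} with probability $1-O(1/n)$. Apply that proposition and Lemma \ref{lem:basic}.
\end{proof}

\section{Deciding Existence}

\subsection{Results and Implications}

A property is in NP if it can be written as $\exists w\,R$, where $w$ has polynomial length and $R$ can be tested in polynomial time. The classes coNP, $\Sigma_2^p$ and $\Pi_2^p$ correspond in the same way to $\forall w\,R$, $\exists w\forall w'R$ and $\forall w\exists w'R$. It is a standard conjecture that $\Sigma_2^p\ne\Pi_2^p$; equality would collapse the polynomial hierarchy.

\begin{thm}\label{thm:sigma}
Deciding whether a profile has an intensity-efficient allocation is $\Sigma_2^p$-complete. Deciding whether a given allocation is intensity-efficient is coNP-complete. Both statements remain true for utility-difference profiles.
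\end{thm}

\begin{thm}\label{thm:np}
Deciding whether an intensity-efficient allocation exists is NP-complete on each of the following domains:
\begin{enumerate}
\item[(i)] utility-difference profiles that can be partitioned into one monotonic set and an envy-free set;
\item[(ii)] profiles in which all agents have the same preference order.
\end{enumerate}
\end{thm}

Gerasimou's conjecture leaves open which variants of monotonicity and homeo-monotonicity should be used. Both notions assert that some numbering of the agents satisfies a list of inequalities, so both are NP properties. The next result covers all such variants.

\begin{cor}\label{cor:no}
(i) Unless $\Sigma_2^p=\Pi_2^p$, there are no NP properties $P,Q$ such that a profile has an intensity-efficient allocation exactly when every pair $(N'\subseteq N,A'\subseteq A)$ with property $P$ has property $Q$. Here $P$ and $Q$ may depend on the whole profile.

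(ii) Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds an intensity-efficient allocation whenever one exists, even under common preferences.
\end{cor}

\begin{proof}
The condition in (i) says that for every pair and every certificate for $P$ there is a certificate for $Q$. It is in $\Pi_2^p$, so Theorem \ref{thm:sigma} applies. Under common preferences, intensity-efficiency is the same as stability and is easily checked. An algorithm as in (ii) would therefore decide the problem in Theorem \ref{thm:np}(ii).
\end{proof}

\subsection{Constructing Profiles}

Canonical values are ranks, so one cannot be changed without changing others. The next lemma removes this difficulty. A \textit{base market} consists of $m$ agents, $m$ items, a positive integer $E$ and, for each agent $i$:
\begin{itemize}
\item integer utilities $u_i$ whose $\binom m2$ absolute differences are positive and distinct;
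\item a \textit{bonus} $e_i(a,b)\in\{0,\dots,E-1\}$ for each pair with $u_i(a)>u_i(b)$.
\end{itemize}
In a base market, call a swap improving if it raises the sum of utilities, and worsening if it lowers it. If the sum is unchanged, the two agents agree on which item is better. The swap is then improving, neutral or worsening according as the agent who obtains that item has a larger, equal or smaller bonus on the pair than her partner. Dominance and intensity-efficiency are defined from swaps as before, and Lemma \ref{lem:basic} applies unchanged.

\begin{lem}\label{lem:real}
A base market can be extended in polynomial time to a utility-difference profile such that:
\begin{enumerate}
\item[(i)] each original agent ranks the original items by $u_i$ and above all new items;
\item[(ii)] the new agents and items form an envy-free set;
\item[(iii)] every swap of original items between original agents has the same type as in the base market.
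\end{enumerate}
Its intensity-efficient allocations are exactly those of the base market, extended by giving the new agents their favourites.
\end{lem}

\begin{proof}
For $u_i(a)>u_i(b)$ put $\sigma_i(a,b)=E\,(u_i(a)-u_i(b))+e_i(a,b)$. Agent $i$'s values of $\sigma_i$ are ordered as her utility differences are. Let $\mathcal V$ be the set of all values taken by all the $\sigma_i$. Each agent misses the same number $D=|\mathcal V|-\binom m2$ of them. Add items $d_r,d_r'$ for $r=1,\dots,D$.

Fix $i$. Take a strictly increasing piecewise linear function $\psi$ with $\psi(0)=0$ and $\psi(\sigma_i(a,b))=u_i(a)-u_i(b)$. Let $\delta_1,\dots,\delta_D$ be the images under $\psi$ of the values that $i$ misses. Let $H$ be ten times the largest of the numbers $|u_i(a)|$ and $\delta_r$, and set
\[
u_i(d_r)=-3^rH,\qquad u_i(d_r')=-3^rH-\delta_r.
\]
The positive differences among original items and within the pairs $\{d_r,d_r'\}$ are the elements of $\psi(\mathcal V)$, each occurring once. All other positive differences are larger. They have the form
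\[
3^rH+u_i(a)+\{0,\delta_r\}\quad\text{or}\quad
(3^r-3^{r'})H+\{0,\delta_r,-\delta_{r'},\delta_r-\delta_{r'}\}\quad(r>r').
\]
These are distinct, because the leading multiples of $H$ are distinct, and the $\delta_r$ are positive and differ from each other and from all original differences. So $u_i$ defines a canonical intensity function, and on original pairs $s_i(a,b)$ is the rank of $\sigma_i(a,b)$ in $\mathcal V$. As $\mathcal V$ does not depend on $i$, this gives (iii).

For each new item add an agent whose utilities are distinct powers of 3, the largest being on that item. Then (i) and (ii) hold. Under every priority order, original agents pick original items and new agents pick their favourites. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
On domain (i), the Pareto-efficient allocations give the envy-free agents their favourites and assign the other items arbitrarily. Any swap involving an envy-free agent hurts both parties. On domain (ii), all allocations are Pareto-efficient. So on both domains an allocation is intensity-efficient if and only if it is Pareto-efficient and stable, and the problem is in NP.

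\smallskip
\noindent\textit{Hardness on (i).} We reduce from satisfiability. Take a formula in conjunctive normal form in which no clause contains a variable twice. For each variable form a group of two items and two agents, one for each of its literals. For each clause $C$ form a group with one agent $(C,\lambda)$ for each literal $\lambda\in C$, and equally many items. Number the groups $1,\dots,\gamma$, with variables first. List the items group by group as $a_1,\dots,a_m$, and call the first item of a group its \textit{head}.

All agents have utilities $u(a_r)=3^{m-r}$, and $E=\gamma+1$. Bonuses are zero except in two cases.
\begin{itemize}
\item On every pair $(a_r,a_{r+1})$, the agents of group $j$ have bonus $\gamma-j$.
\item If $\lambda\in C$, agents $\lambda$ and $(C,\lambda)$ have bonus 1 on the pair formed by the heads of their two groups. This pair is not consecutive.
\end{itemize}
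No swap of consecutive items is improving if and only if the holders' group numbers weakly increase along the list, that is, each group holds its own items. In that case the only possible improving swap occurs when $(C,\lambda)$ holds the head of her group and $\lambda$ does not hold the head of hers. Declare a literal true if its agent holds a head. A stable allocation then amounts to a truth assignment together with a true literal in every clause. So one exists if and only if the formula is satisfiable. Apply Lemma \ref{lem:real}. The original agents, numbered by group, and the original items form a monotonic set.

\smallskip
\noindent\textit{Hardness on (ii).} Start from the same base market and put $D=2mE$. Insert $D$ new items above $a_1$ and $D$ below $a_m$ in the common order, and add $2D$ identical new agents. Call a pair \textit{relevant} if it contains an original item. New agents have bonus 0 on pairs of original items. On a pair with exactly one new item, the bonuses of new and original agents are $1$ and $0$ if the new item is the better one, and $0$ and $1$ otherwise.

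Every agent ranks pairs first by their distance in the common order, with longer distances higher. Any ranking within each distance then gives a valid pattern. At each distance at most $2m$ pairs are relevant. If any is, the distance is less than $D+m$, so more than $D$ pairs have that distance. Among the ranks belonging to that distance we can therefore reserve disjoint intervals of $E$ ranks, one for each relevant pair and the same for all agents. Each agent places a relevant pair at the bottom rank of its interval plus her bonus. She fills the unused ranks with the other pairs in a fixed order.

On relevant pairs, agents' intensities now compare as their bonuses do. If a new agent holds an original item, some original agent holds a new item, and their swap is improving. Otherwise, swaps between new and original agents are worsening, and swaps between new agents are neutral. Hence this profile has a stable allocation if and only if the base market does.
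\end{proof}

Theorem \ref{thm:sigma}, proved in the Appendix, uses a feature that is absent from these two domains. An improving swap counts against an allocation only if it can be completed to a Pareto-efficient allocation without any worsening swap. We construct a market in which every candidate allocation has exactly one improving swap, and completing it amounts to satisfying a formula that depends on the candidate.

\section{Concluding Remarks}

Intensity-efficient allocations exist, and are easy to compute, at almost all large profiles. Deciding existence at an arbitrary profile is nevertheless as hard as the definition allows.

Two probabilistic questions remain open. We do not know the true rate at which non-existence vanishes, since Theorem \ref{thm:generic} gives only an asymptotic upper bound. Moreover, its proof relies on heterogeneous preferences. It does not say what happens when agents share one preference order and only their patterns are random.

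\appendix
\section*{Appendix: Remaining Proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sep}}]
Let $Z$ be uniform on the set of arrays $(Z(p,q))_{p<q}\in[0,1]^K$ that increase under inclusion of intervals. This set is a union of simplices of equal volume, one for each pattern. So the ranks of the entries of $Z$ form a uniform pattern $T$, and its sorted entries are distributed as $K$ sorted independent uniform variables.

\smallskip
\noindent\textit{Step 1: The law of a diagonal.} For $2\le\ell\le n$, diagonal $\ell$ consists of the entries $z^\ell_r=Z(r,\ell+1-r)$ with $1\le r\le\lfloor\ell/2\rfloor$. The constraints among these diagonals are
\[
z^{\ell+1}_r\ge z^\ell_r\ge z^{\ell+1}_{r+1},
\]
where a missing entry is read as 0. For $z$ with $\lfloor\ell/2\rfloor$ coordinates, let $V_\ell(z)=\prod_{r<r'}(z_r^2-z_{r'}^2)$ if $\ell$ is even. If $\ell$ is odd, multiply this by $\prod_rz_r$. We claim that the density of $z^\ell$ is proportional to
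\begin{equation}\label{eq:density}
V_\ell(z)^2\prod_r(1-z_r^2)^{n-\ell}.
\end{equation}

Up to sign, $V_\ell$ is $\det[z_r^{2j}]$ for even $\ell$ and $\det[z_r^{2j+1}]$ for odd $\ell$, where $0\le j<\lfloor\ell/2\rfloor$. Integrating $V_\ell(y)$ row by row over $y_r\in[z_{r+1},z_r]$ gives a constant multiple of $V_{\ell+1}(z)$. Since $V_2=1$, the volume of the choices for the entries with $p+q<\ell+1$, given $z^\ell=z$, is proportional to $V_\ell(z)$.

Let $W_\ell(z)$ be the corresponding volume for the entries with $p+q>\ell+1$. It remains to show that $W_\ell\propto V_\ell\prod_r(1-z_r^2)^{n-\ell}$. For $\ell=n$ this follows from the symmetry $(p,q)\mapsto(n+1-q,n+1-p)$. Proceed downwards, and put $\mu=n-\ell-1$. The function $W_\ell(z)$ is the integral of $W_{\ell+1}(y)$ over $y_r\in[z_r,z_{r-1}]$, where $z_0=1$. If $W_{\ell+1}\propto\det[\phi_j(y_r)]$, adding rows gives $W_\ell\propto\det[\int_{z_r}^1\phi_j]$.
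\begin{itemize}
\item If $\ell=2\nu$, take $\phi_j(y)=y(1-y^2)^{\mu+j}$ for $0\le j<\nu$. Then $W_\ell\propto\det[(1-z_r^2)^{\mu+1+j}]$, as required.
\item If $\ell=2\nu+1$, take $\phi_0(y)=(1-y^2)^\mu$ and $\phi_j(y)=\frac{d}{dy}[y^{2j-1}(1-y^2)^{\mu+1}]$ for $1\le j\le\nu$. This is allowed because $\phi_j/\phi_0$ is an even polynomial of degree exactly $2j$. As $z_{\nu+1}=0$, the last row of integrals vanishes except at $j=0$. So $W_\ell\propto\det[z_r^{2j-1}(1-z_r^2)^{\mu+1}]$, as required.
\end{itemize}

\noindent\textit{Step 2: An upper bound on $Z(1,L)=z^L_1$.} Put $\theta=(\log n)^3/\sqrt n$. If $z_1>\theta$, the last product in \eqref{eq:density} is at most $e^{-\theta^2(n-L)}$. If $z_1\le n^{-1/2}$, it is at least $4^{-L}$. By homogeneity, the region $z_1\le n^{-1/2}$ carries a fraction $n^{-\binom L2/2}$ of the integral of $V_L^2$. Therefore
\[
\Pr[Z(1,L)>\theta]\le4^Ln^{\binom L2/2}e^{-\theta^2(n-L)}=e^{-(1-o(1))(\log n)^6}.
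\]

\noindent\textit{Step 3: A lower bound on $Z(L,M)=z^{2k}_L$.} Put $\eta=4\theta$. List the $k$ entries of diagonal $2k$ in random order as $\zeta,y_1,\dots,y_{k-1}$. If $Z(L,M)\le\eta$, fewer than $L$ entries exceed $\eta$. Since $k\ge2L$,
\[
\Pr[Z(L,M)\le\eta]\le2\Pr[\zeta\le\eta\text{ and fewer than $L$ of the $y_r$ exceed }\eta].
\]
Fix any such values of the $y_r$. The conditional density of $\zeta$ on $[0,1]$ is proportional to
\[
F(\zeta)=(1-\zeta^2)^{n-2k}\prod_r(\zeta^2-y_r^2)^2.
\]
Let $J$ consist of the points of $[2\eta,3\eta]$ at distance at least $\eta/(4L)$ from every $y_r>\eta$. Its measure is at least $\eta/2$. Take $\zeta\in[0,\eta]$ and $\omega\in J$. For each of the at least $k-L$ indices with $y_r\le\eta$, we have $|\zeta^2-y_r^2|\le\frac13|\omega^2-y_r^2|$. For the other indices, $\zeta+y_r\le\omega+y_r$ and
\[
|\zeta-y_r|\le|\omega-y_r|+3\eta\le13L|\omega-y_r|.
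\]
Also $(1-\omega^2)^{n-2k}\ge e^{-18\eta^2n}$. Hence $F(\zeta)\le\rho F(\omega)$, where
\[
\rho=9^{-(k-L)}(13L)^{2L}e^{18\eta^2n}=e^{-\Omega((\log n)^7)}.
\]
The conditional probability that $\zeta\le\eta$ is thus at most $2\rho$, and $\Pr[Z(L,M)\le\eta]\le4\rho$.

\smallskip
\noindent\textit{Step 4: Ranks.} Put $\tau=2K\theta$. The numbers of entries of $Z$ below $\theta$ and below $4\theta$ are binomial with means $\tau/2$ and $2\tau$. With probability $1-e^{-\Omega(\tau)}$, the first is at most $\tau$ and the second at least $\tau$. Together with $Z(1,L)\le\theta$ and $Z(L,M)>4\theta$, this gives $T(1,L)\le\tau<T(L,M)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sigma}}]
Pareto efficiency, and dominance between two given allocations, can be tested in polynomial time. This gives membership in $\Sigma_2^p$ and coNP.

Let $\varphi(X,Y)$ be a formula in conjunctive normal form. It is $\Sigma_2^p$-complete to decide whether some assignment $\xi$ to $X$ makes $\varphi(\xi,\cdot)$ unsatisfiable \citep{stock,wrath}. For $X=\emptyset$ the problem is coNP-complete.

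We may assume that each $X$-variable occurs exactly once with each sign, and each $Y$-variable exactly twice positively and once negatively. To arrange this, as in \citet{tovey}, replace the occurrences of each variable by fresh $Y$-variables. Force these copies to be equal by a cycle of implications, which also passes through the original variable if it lies in $X$. Finally, reverse the sign of every copy that occurs twice negatively.

We construct a base market with an allocation $x^\xi$ for each $\xi$ such that, under either reading,
\begin{equation}\label{eq:goal}
x\text{ is intensity-efficient}\iff x=x^\xi\text{ for some $\xi$ with $\varphi(\xi,\cdot)$ unsatisfiable}.
\end{equation}
Both hardness claims then follow from Lemma \ref{lem:real}.

\medskip
\noindent\textit{Agents and items.} Agents are grouped into \textit{units}. A unit is either a single agent or a \textit{team}. A team has three members with identical utilities, and two \textit{private} items $\alpha,\beta$ of its own. All other items are \textit{public}. In a fixed \textit{master order}, they are:
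\begin{itemize}
\item a \textit{block} $v^+,v^-,w^+,w^-$ for each $X$-variable;
\item items $o_1,o_2,o_3$ for each $Y$-variable;
\item an item $C$ for each clause $C$;
\item an item $b$;
\item a \textit{home} $h_R$ for each runner $R$, defined next.
\end{itemize}
A \textit{runner} is a team with a sequence of items called its \textit{route}.
\begin{itemize}
\item An $X$-variable that occurs positively in $C^+$ and negatively in $C^-$ has two runners, with routes $(w^+,C^+)$ and $(w^-,C^-)$.
\item A $Y$-variable that occurs positively in $C_1,C_2$ and negatively in $C_3$ has four. Two are \textit{positive}, with routes $(o_1,o_2,C_1)$ and $(o_1,o_2,C_2)$. One is \textit{negative}, with route $(o_1,o_2,o_3,C_3)$. One is \textit{auxiliary}, with route $(o_1,o_2,o_3)$.
\item The last runner is the \textit{challenger}. Its route consists of all clause items in master order, and its home is $h_*$.
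\end{itemize}
Each $o$-item and each clause item has a team called its \textit{guard}, and $b$ has a team called the \textit{keeper}. Each block has a team $g$ and three single agents $t^+,t^-,f$. There are as many units as public items.

\medskip
\noindent\textit{Utilities.} Each unit has a \textit{list} of its best public items, in decreasing order. Each team also has a set of \textit{admissible} items.
\begin{center}
\begin{tabular}{l|l|l}
Unit&List&Admissible\\\hline
runner $R$&its route, $b$, $h_R$&$h_R$\\
guard of $c$&$[b]$, $c$, all homes but $h_*$ in master order&$c$\\
keeper&$b$, $h_*$&$b$\\
$g$&$[b]$, $v^+$, $v^-$, $w^+$, $w^-$&$v^+$, $v^-$\\
$f$&$v^+$, $v^-$, $[b]$, $w^+$, $w^-$&\\
$t^+$&$v^+$, $w^+$, $b$, $[v^-]$, $[w^-]$&\\
$t^-$&$v^-$, $w^-$, $b$, $[v^+]$, $[w^+]$&
\end{tabular}
\end{center}
Let $\pi(c)=27^j$ if $c$ is $j$th from the end of the master order. An unbracketed entry $c$ has utility $\pi(c)$. An entry $[b]$ has three times the utility of the next entry. The two bracketed entries of $t^\pm$ have utilities $\pi(b)/3$ and $\pi(b)/9$.

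Unlisted public items have utilities $-3^j$, where $3^j$ exceeds every listed utility of every unit. A team's own private items have utilities $3^j$ with still larger exponents, and $\alpha\succ\beta$. Private items of other units have utilities $-3^j$ with the largest exponents. Each agent uses distinct exponents, of polynomial size. Her utility differences are then distinct, by the uniqueness of balanced ternary expansions.

\medskip
\noindent\textit{Bonuses.} Take $E=3$. Bonuses are zero except as follows.
\begin{itemize}
\item Members $1,2,3$ of each team have bonuses $2,1,0$ on $(\alpha,\beta)$, and on $(\beta,c)$ for every public $c$. Member 3 has bonus 1 on $(\alpha,c)$ for every inadmissible public $c$. (This reproduces the three-agent cycle of Table \ref{tab:ex}.)
\item For each sign, $t^\pm$ and member 3 of $g$ have bonus 1 on $(v^\pm,w^\pm)$.
\item Member 3 of the challenger has bonus 1 on $(b,h_*)$.
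\end{itemize}

\noindent\textit{Step 1: Teams.} Under any priority order, the first two members of each team to pick take its private items, and every other agent takes a public item. This follows by induction, since a public item remains as long as some unit has none. So an allocation is Pareto-efficient if and only if each team holds its private items and the public items are assigned by a priority order over units.

Suppose a team holds $\alpha$, $\beta$ and $c$. There is no improving swap on $(\alpha,\beta)$ or $(\beta,c)$ exactly when members $1,2,3$ hold $\alpha,\beta,c$ in this order. The swap on $(\alpha,c)$ is then improving exactly when $c$ is inadmissible. By Lemma \ref{lem:basic}, in an intensity-efficient allocation every team is arranged in this order and holds an admissible item. From now on, a swap between units means a swap between the agents who hold their public items.

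\medskip
\noindent\textit{Step 2: The candidates.} Let $x$ be intensity-efficient in the narrow sense. By Step 1, the single agents share three items from each block. Each prefers the items of her own block to those of other blocks. So each holds an item of her own block, since otherwise returning the misplaced agents to their blocks would be a Pareto improvement.

An allocation of this form is Pareto-efficient if and only if it is so within each block. For sufficiency, let the keeper pick first, then the guards, the blocks and the runners.

Write the assignment in a block as the items of $(t^+,t^-,f,g)$, and define
\[
B_0=(v^+,w^-,w^+,v^-),\qquad B_1=(w^+,v^-,w^-,v^+).
\]
These result from the orders $t^+,g,f,t^-$ and $g,t^-,t^+,f$, so both are Pareto-efficient within the block.

If $g$ holds $v^-$, then $t^-$ holds $w^-$, because she ranks it first among the three remaining items while $t^+$ and $f$ rank it last. The assignment is $B_0$ or $(w^+,w^-,v^+,v^-)$. In the latter, the swap of $t^+$ and $f$ is improving by the bonuses, and leads to $B_0$.

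If $g$ holds $v^+$, the remaining items are ranked $w^+,v^-,w^-$ by $t^+$, $v^-,w^-,w^+$ by $t^-$, and $v^-,w^+,w^-$ by $f$. The six priority orders yield $B_1$, $(w^+,w^-,v^-,v^+)$ and $(w^-,v^-,w^+,v^+)$. In the second, the swap of $t^-$ and $f$ is improving by the bonuses. In the third, the swap of $t^+$ and $f$ raises the sum of utilities. Both swaps lead to $B_1$.

Hence every block of $x$ is in state $B_0$ or $B_1$. Read these as the truth values false and true, and write $x^\xi$ for the allocation that corresponds to $\xi$. Every $x^\xi$ is Pareto-efficient, and for each $X$-variable,
\begin{equation}\label{eq:lock}
\text{its literal of sign $\pm$ is false under $\xi$}\iff t^\pm\text{ holds }v^\pm\text{ and }f\text{ holds }w^\pm.
\end{equation}

\noindent\textit{Step 3: Swaps at $x^\xi$.} No swap within a team is improving, by Step 1. A swap that moves a private item out of its team hurts both agents. Every unit holds a listed item, so a swap that gives a unit an unlisted public item lowers the sum of utilities. This leaves pairs of units that list each other's items. They are of three kinds.
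\begin{itemize}
\item The challenger and the keeper. Their swap is improving, by the challenger's bonus.
\item Another runner and the guard of an item on its route. Their swap is neutral.
\item Two units of one block. Each values its own item at $\pi$, and no block item above $\pi$. So a swap that gives $t^\pm$ an item of the opposite sign is worsening. The other item of her own sign is held by $f$ or $g$. By the bonuses, that swap is worsening in the first case and neutral in the second. The swap of $f$ and $g$ is neutral.
\end{itemize}
Thus the challenger and the keeper have the only improving swap.

\medskip
\noindent\textit{Step 4: If a Pareto-efficient $y$ dominates $x^\xi$ in the broad sense, then $\varphi(\xi,\cdot)$ is satisfiable.} By Step 3, $y$ gives $b$ to the challenger. Fix a priority order over units that yields $y$, and consider only the picks made before the challenger's. Every unit lists $b$. So each of these picks precedes $b$ on the picker's list, and all earlier entries of that list have already been taken by other units. In particular, every clause item is picked in this phase, by the runner of one of its literals.

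Suppose the runner with route $(w^\pm,C^\pm)$ picks its clause. The only other unit that lists $w^\pm$ before $b$ is $t^\pm$, so $t^\pm$ picked $w^\pm$. Apart from $t^\pm$, only $f$ lists $v^\pm$ before $b$, so $f$ picked $v^\pm$. If the literal were false under $\xi$, then by \eqref{eq:lock} $y$ would flip $\{t^\pm,f\}$, whose swap is worsening. So the literal is true.

Suppose the negative runner of a $Y$-variable picks its clause. Then the auxiliary runner picked $o_3$, and so the two positive runners picked $o_1$ and $o_2$. Neither of them picks a clause. Set a $Y$-variable false exactly when its negative runner picks its clause. Then every clause is picked by the runner of a true literal.

\medskip
\noindent\textit{Step 5: If $\varphi(\xi,\cdot)$ is satisfiable, then a Pareto-efficient $y$ dominates $x^\xi$ in the narrow sense.} Fix a satisfying assignment and one true literal occurrence in each clause. Obtain $y$ from $x^\xi$ by these swaps:
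\begin{itemize}
\item in each block, $f$ with $g$;
\item for each true $Y$-variable, its negative and auxiliary runners with the guards of $o_1,o_2$;
\item for each false $Y$-variable, its positive runners with the guards of $o_1,o_2$, and its auxiliary runner with the guard of $o_3$;
\item for each clause, the runner of the chosen occurrence with the guard of the clause;
\item the challenger with the keeper.
\end{itemize}
The swaps are disjoint. The last is improving and the others are neutral, so $y$ dominates $x^\xi$ in the narrow sense. In each block the three single agents now hold $v^+$, $v^-$ and the $w$-item of the true literal.

It remains to give a priority order that yields $y$. The single agents and the runners that swapped pick first, in the master order of their items in $y$. Each finds the earlier entries of its list already taken, and this phase ends with the challenger picking $b$. Next come the teams $g$, the keeper and the guards that did not swap. Only homes now remain, so the runners that did not swap pick their own. Last come the guards that swapped, in the master order of the homes they receive. Hence $y$ is Pareto-efficient.

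\medskip
Steps 2 and 5 prove the forward implication in \eqref{eq:goal} in the narrow sense, and hence in the broad sense. Step 4 proves the converse in the broad sense, and hence in the narrow sense.
\end{proof}

\end{document}
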